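\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expls}[thm]{Examples}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mb}{\overline M}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\DR}{\mathrm{DR}}

\begin{document}

\title[Lagrangian correspondences and Gromov--Witten cycles]
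{Lagrangian correspondences and Gromov--Witten cycles on abelian surfaces and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian surface. By a theorem of Fu, divisors and Chern classes generate a subring of the Chow ring of a generalized Kummer variety of $A$ which injects into cohomology. We work on an arbitrary product of generalized Kummer varieties and copies of $A$. We show that injectivity persists after adjoining all Lagrangian and coisotropic subvarieties defined by linear relations among $0$-cycles of $A$. We deduce that the reduced Gromov--Witten cycles of $A$, in every genus, in every curve class and with arbitrary tautological insertions, are rationally equivalent to polynomials in symmetric divisors. We also deduce that quantum multiplication by divisors respects Beauville's splitting of the Chow ring of a generalized Kummer variety.
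\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The group of $0$-cycles of a projective K3 surface is infinite dimensional. Nevertheless, as Beauville and Voisin found in \cite{BV}, the second Chern class and all products of two divisors lie on a single line in it. Beauville \cite{Be07} interpreted this as a multiplicative splitting of the conjectural Bloch--Beilinson filtration, which should exist on every hyperk\"ahler variety. Together with \cite{Vo08}, this led to the following statement.

\begin{conj}[Beauville--Voisin]\label{conj:BV}
On a projective hyperk\"ahler manifold, the cycle class map is injective on the subring of the Chow ring generated by the divisors and the Chern classes of the tangent bundle.
\end{conj}

See \cite{Vo08,Ri,MN,FF} for results on this conjecture and on its version for divisors alone. Our starting point is the case of generalized Kummer varieties. We fix an abelian surface $A$. For $n\geq 1$ we write $K_n\subset A^{[n+1]}$ for its generalized Kummer variety of dimension $2n$. A \emph{Kummer product} is a variety $Y=X_1\times\cdots\times X_r$ in which every factor is $A$ or some $K_n$.

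Fu \cite{Fu} proved Conjecture \ref{conj:BV} for $K_n$, by reduction to a theorem of Moonen \cite{Mo} and O'Sullivan \cite{OS} on abelian varieties. His result was later strengthened as follows.

\begin{thm}[Fu--Tian--Vial \cite{FTV}, Fu--Vial \cite{FV}]\label{thm:FV}
For every Kummer product $Y$ there is a graded subring $\DCH(Y)\subset\CH(Y)$ which contains the Chern classes and has exactly one element in each numerical equivalence class.
\end{thm}

The elements of $\DCH(Y)$ are called \emph{distinguished}. On $K_n$ every divisor is distinguished. On $A^k$ the distinguished cycles are the polynomials in symmetric divisors. The distinguished K\"unneth projectors $\pi_j$ give Beauville's splitting
$$\CH^p(Y)=\bigoplus_s\CH^p_{(s)}(Y),\qquad \CH^p_{(s)}(Y)=\pi_{2p-s}\CH^p(Y).$$

Thus every algebraic cohomology class has a preferred lift, and one wants to know which subvarieties represent it. The papers just quoted treat cycles for which there is an explicit formula in terms of diagonals and divisors. Voisin \cite{Vo16} proposed a criterion which needs no formula. On a hyperk\"ahler manifold she considers the subvarieties of codimension $i$ whose points have rational equivalence orbits of dimension $i$, and conjectures that they generate a subring which injects into cohomology. Lin \cite{Lin} constructed such subvarieties in $K_n$.

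The cycles arising in curve counting and in birational geometry are of a different kind. They are correspondences, which relate the points of one factor to the points of the others. The following definition covers them. For $a\in A$ put
$$c(a)=\tfrac12\big([a]+[-a]\big)-[O_A]\in\CH^2_{(2)}(A).$$
This is the component of $[a]$ in the Albanese kernel. For $\xi\in K_n$ with underlying cycle $a_0+\cdots+a_n$, put $c(\xi)=\sum_j c(a_j)$. Given a Kummer product $Y=X_1\times\cdots\times X_r$ and a \emph{weight} $m\in(\Q\setminus\{0\})^r$, put
$$c_m(y)=m_1c(y_1)+\cdots+m_rc(y_r).$$

\begin{defi}
A subvariety $Z\subset Y$ of codimension $i$ is \emph{$m$-coisotropic} if, for very general $y\in Z$, the level set $\{y'\in Y\mid c_m(y')=c_m(y)\}$ contains a subvariety of dimension $i$.
\end{defi}

The name comes from Mumford's theorem, by which the level sets are isotropic for the weighted sum of the symplectic forms of the factors.

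\begin{expls}\label{examples}\leavevmode
\begin{itemize}
\item A subvariety of dimension $\frac12\dim Y$ on which $c_m$ is constant is $m$-coisotropic. These are the Lagrangian correspondences of the title.
\item Rationally equivalent points of $K_n$ have the same value of $c$. Hence a $2n$-dimensional subvariety of $K_n\times K_n$ consisting of pairs of rationally equivalent points is $(1,-1)$-coisotropic. For the same reason Voisin's subvarieties of $K_n$ are $1$-coisotropic.
\item Let $\mathcal C\to B$ be a family of smooth projective curves of genus $g$ over a variety of dimension $g$, and let $\mathcal C\to A$ be a morphism. Suppose that the induced map from the $k$-th fibre power to $A^k$ is generically finite onto its image. The closure of the image has codimension $k-g$, and it is $(1,\ldots,1)$-coisotropic by Riemann--Roch.
\end{itemize}
\end{expls}

Our main result is that this condition alone forces a cycle to be the preferred one.

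\begin{thm}\label{thm:main}
Let $Y$ be a Kummer product and $m$ a weight.
\begin{itemize}
\item[$(i)$] The class of every $m$-coisotropic subvariety of $Y$ is distinguished.
\item[$(ii)$] If $c_m$ is constant on a subvariety of dimension $\frac12\dim Y$, then the constant is zero.
\end{itemize}
In particular, a polynomial in Chern classes, distinguished divisors and coisotropic subvarieties of arbitrary weights vanishes in $\CH(Y)$ as soon as it is numerically trivial.
\end{thm}

The principal application is to Gromov--Witten theory. Let $\beta\neq0$ be an effective curve class on $A$ and let $2g-2+k>0$. The space of stable maps $\Mb_{g,k}(A,\beta)$ has a reduced virtual class of dimension $g+k$ \cite{KT,BOPY}. It maps to $A^k$ by the evaluation $\ev$, and to $\Mb_{g,k}$ by the forgetful morphism $\rho$. For $\alpha$ in the tautological ring $R^*(\Mb_{g,k})$, define the \emph{Gromov--Witten cycle}
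$$I_{g,k}(\alpha)=\ev_*\big(\rho^*\alpha\cap[\Mb_{g,k}(A,\beta)]^{\red}\big)\in\CH(A^k).$$

\begin{thm}\label{thm:GW}
For every abelian surface $A$ and all $\beta,g,k$ and $\alpha$ as above, $I_{g,k}(\alpha)$ is a polynomial in symmetric divisors in $\CH(A^k)$.
\end{thm}

So the numerical Gromov--Witten invariants of $A$ determine these cycles modulo rational equivalence. Here $A$ is not assumed to be general and $\beta$ is not assumed to be primitive. The closest earlier results concern K3 surfaces. For these, Buelles \cite{Bu} studied the analogous classes in cohomology for primitive $\beta$, and Pandharipande and Yin \cite{PY} used Gromov--Witten cycles of low genus to produce relations in Chow rings.

On $K_n$, the reduced virtual class in genus zero defines correspondences
$$\Omega_\beta=\ev_*[\Mb_{0,2}(K_n,\beta)]^{\red}\in\CH^{2n}(K_n\times K_n).$$
The coefficient of $q^\beta$ in the reduced quantum multiplication by a divisor $D$ is $(D\cdot\beta)\,\Omega_\beta$.

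\begin{cor}\label{cor:quantum}
The correspondences $\Omega_\beta$ are distinguished. So are the $2n$-dimensional components of $K_n\times_{\overline K}K_n$, for every birational morphism $K_n\to\overline K$ onto a normal projective variety. All these correspondences preserve $\DCH(K_n)$ and each $\CH^p_{(s)}(K_n)$. Any identity between compositions of these correspondences and of multiplications by distinguished cycles holds on the Chow ring if it holds in cohomology.
\end{cor}

These results have two limitations. We do not prove Conjecture \ref{conj:BV} for any new deformation type. On $K_n$ we do not treat Gromov--Witten cycles with three or more marked points.

The proof of Theorem \ref{thm:main} has two main inputs. The first is the theory of distinguished cycles, recalled in Section \ref{sect:OS}. The second is the generalized Hodge conjecture for powers of $A$, recalled in Section \ref{sect:GHC}. Vial \cite{Vi} combined the same two inputs to obtain cases of Bloch's conjecture, and the fact that coisotropic classes are annihilated by powers of the symplectic form is central in \cite{Vo16}. We observe that a Lagrangian correspondence as above is annihilated by the whole transcendental motive of $A$. The annihilator of this motive is divisible by so high a power of the Lefschetz motive that it contains no nonzero numerically trivial cycle of middle dimension. Coisotropic subvarieties and Gromov--Witten cycles are then recovered from Lagrangian correspondences on larger products.

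\medskip
\noindent\textbf{Convention.} The ground field is $\C$, Chow groups have rational coefficients, and subvarieties are closed and irreducible. Motives are contravariant. We write $\LL$ for the Lefschetz motive and $\CH^p(M)=\Hom(\LL^p,M)$. We fix a nonzero holomorphic $2$-form $\sigma_A$ on $A$. For $\gamma\in\CH^2(A\times Y)$ with $Y$ smooth and projective, $\gamma_y\in\CH^2(A)$ is its restriction to $A\times\{y\}$, and $\gamma_*\colon H^2(A)\to H^2(Y)$ is its action on cohomology.

\section{Results of O'Sullivan and Fu--Vial}\label{sect:OS}

Let $\cM$ be the category of direct summands of finite sums of Chow motives $\h(B)\otimes\LL^l$, where $B$ is an abelian variety and $l\in\Z$. Let $\langle A\rangle\subset\cM$ be the full subcategory obtained by allowing only powers of $A$ for $B$. Let $\overline\cM$ be the quotient of $\cM$ by numerical equivalence. We use three classical facts.
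\begin{itemize}
\item Homological and numerical equivalence agree on $\cM$ \cite{Lie}.
\item The category $\overline\cM$ is abelian and semisimple \cite{Ja}. Cohomology is therefore an exact faithful functor on it.
\item An endomorphism in $\cM$ which is numerically equivalent to the identity is invertible \cite{Ki}.
\end{itemize}

\begin{thm}[O'Sullivan \cite{OS}]\label{thm:OS}
On each abelian variety $B$, the symmetrically distinguished cycles form a graded subring $\DCH(B)\subset\CH(B)$ with exactly one element in each numerical equivalence class. These subrings contain the symmetric divisors. They are stable under pull-back and push-forward by homomorphisms.
\end{thm}

The Hodge classes on $A^k$ are polynomials in divisor classes \cite{MZ}. So $\DCH(A^k)$ is generated by the symmetric divisors.

Following \cite{FV}, let $\cM_{sd}$ be the tensor subcategory of $\cM$ whose projectors and morphisms are symmetrically distinguished. The functor $\cM_{sd}\to\overline\cM$ is an equivalence, and each object of $\cM$ is isomorphic to an object of $\cM_{sd}$. The choice of such an isomorphism is a \emph{marking}. A morphism between marked motives is \emph{distinguished} if it belongs to $\cM_{sd}$. Each numerical class of morphisms contains exactly one distinguished morphism. If $\h(Y)$ is marked, $\DCH^p(Y)$ denotes the space of distinguished morphisms $\LL^p\to\h(Y)$.

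Let $A_0^{n+1}$ be the kernel of the sum $A^{n+1}\to A$, and let $\epsilon\colon K_n\to A_0^{n+1}/\mathfrak S_{n+1}$ be the Hilbert--Chow morphism. The de Cataldo--Migliorini decomposition of $\h(K_n)$ is a marking, and shows that $\h(K_n)\in\langle A\rangle$. One of its summands is
$$\epsilon^*\colon\h(A_0^{n+1})^{\mathfrak S_{n+1}}\to\h(K_n),$$
so this morphism is distinguished.

\begin{thm}[\cite{FTV}, {\cite[\S5]{FV}}]\label{thm:star}
For this marking, the intersection product $\h(K_n)\otimes\h(K_n)\to\h(K_n)$ and the Chern classes of $K_n$ are distinguished.
\end{thm}

We give a Kummer product $Y$ the tensor product of the markings of its factors. Its intersection product is then distinguished, and this gives Theorem \ref{thm:FV}. The unit $\mathbf 1\to\h(Y)$ and the degree map $\h(Y)\to\LL^{\dim Y}$ are distinguished as well, since $\CH^0(Y)$ has no nonzero numerically trivial element. It follows that $\DCH$ is stable under pull-back and push-forward by projections. It also follows that a correspondence between Kummer products is distinguished as a cycle exactly when it is distinguished as a morphism.

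We next describe $c_m$ by a cycle. Choose symmetric divisors $D_i$ forming a basis of $NS(A)_\Q$, with dual basis $D_i^\vee$, also symmetric. The projector
$$\pi_\ft=\pi_2-\sum_iD_i\times D_i^\vee$$
is distinguished and equal to its transpose. Its image $\ft\subset\h^2(A)$ is the transcendental motive. The cohomology of $\ft$ is the transcendental part of $H^2(A,\Q)$, and $\pi_\ft[a]=c(a)$. We regard $\CH^2(\ft\otimes\h(Y))$ as the image of $\pi_\ft\otimes\id$ on $\CH^2(A\times Y)$.

\begin{lemma}\label{lemma:gamma}
For every Kummer product $Y$ and every weight $m$ there is a distinguished cycle $\gamma_m\in\CH^2(\ft\otimes\h(Y))$ such that $(\gamma_m)_y=c_m(y)$ for all $y\in Y$, and such that $\gamma_{m*}\sigma_A$ is a symplectic form on $Y$.
\end{lemma}

\begin{proof}
On a factor $A$ take $\gamma=\pi_\ft$. For a factor $K_n$, add the pull-backs of $\pi_\ft$ under the $n+1$ coordinate maps $A\times A_0^{n+1}\to A\times A$. The sum is distinguished and $\mathfrak S_{n+1}$-invariant. Let $\gamma$ be its image under $\id\otimes\epsilon^*$. Then $\gamma$ is distinguished, $\gamma_\xi=c(\xi)$, and $\gamma_*\sigma_A$ is the symplectic form constructed in \cite{Be83}. On $Y$, take the sum of the pull-backs of these cycles with coefficients $m_j$. The resulting $2$-form is nondegenerate because no $m_j$ is zero.
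\end{proof}

In particular $c\colon K_n\to\CH^2(A)$ factors through rational equivalence, as stated in Examples \ref{examples}.

\section{Result of Hazama and Abdulali}\label{sect:GHC}

A Hodge structure $H$ has \emph{coniveau at least $r$} if $H^{p,q}=0$ whenever $p<r$. For powers of an abelian surface, the generalized Hodge conjecture is known in a strong form. We refer to \cite{Vi} for this formulation of the results of \cite{Haz,Ab97,Ab05}.

\begin{thm}[Hazama, Abdulali]\label{thm:GHC}
Let $H\subset H^j(A^k,\Q)$ be a sub-Hodge structure of coniveau at least $r\geq 0$. There are a finite disjoint union $B$ of abelian varieties and a morphism $\h(B)\otimes\LL^r\to\h(A^k)$ whose image in cohomology contains $H$.
\end{thm}

\begin{cor}\label{cor:GHC}
Let $K\in\cM_{sd}$ belong to $\langle A\rangle$, and suppose that $H^*(K)$ has coniveau at least $N$. Then every numerically trivial element of $\CH^N(K)$ is zero.
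\end{cor}

\begin{proof}
Since $\cM_{sd}\simeq\overline\cM$ is semisimple, we may assume that $K$ is simple. Then $K$ is a summand in $\overline\cM$ of a single motive $\h^j(A^k)\otimes\LL^l$. We claim that it is a summand of $\h(B)\otimes\LL^N$ for a disjoint union $B$ of abelian varieties.

If $l\geq N$, this holds because $\LL$ is a summand of the motive of an elliptic curve. If $l<N$, then $K$ defines a sub-Hodge structure of $H^j(A^k,\Q)$ of coniveau at least $N-l$. By Theorem \ref{thm:GHC}, $K$ is a subquotient of some $\h(B)\otimes\LL^N$ in $\overline\cM$, and hence a summand.

By the equivalence $\cM_{sd}\simeq\overline\cM$, the claim holds for Chow motives too. So $\CH^N(K)$ embeds in $\CH^0(B)$, compatibly with numerical equivalence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We first turn a statement about points into a relation in the Chow ring. The argument is that of Bloch and Srinivas; compare \cite{KMP}.

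\begin{lemma}\label{lemma:BS}
Let $Y$ be smooth and projective, let $\gamma\in\CH^2(\ft\otimes\h(Y))$, and let $W\subset Y$ be a subvariety. Suppose that $\gamma_w=c_0$ for all $w\in W$. Then
$$\gamma\cdot\pr_Y^*[W]=c_0\times[W]\quad\text{in }\CH(A\times Y).$$
\end{lemma}

\begin{proof}
Let $j\colon\widetilde W\to Y$ be induced by a resolution of $W$. By the projection formula it suffices to show that
$$u=(\id\times j)^*\gamma-c_0\times[\widetilde W]\in\CH^2(\ft\otimes\h(\widetilde W))$$
is zero. All the restrictions $u_w$ vanish, so $u$ is supported over a divisor $D\subset\widetilde W$ \cite[Theorem 10.19]{VoBook}. Thus $u$ is the push-forward of a divisor class $\delta$ on $A\times\widetilde D$, where $\widetilde D$ is a resolution of $D$. Applying $\pi_\ft\otimes\id$, we may assume that $\delta$ is fixed by this projector.

The cohomology class of $\delta$ then lies in $H^2(\ft)\otimes H^0(\widetilde D)$, which has no nonzero Hodge class. So on each component $D'$ of $\widetilde D$ the class $\delta$ lies in $\Pic^0(A)_\Q\oplus\Pic^0(D')_\Q$. The projector $\pi_\ft\otimes\id$ annihilates this group. Hence $\delta=0$.
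\end{proof}

The next proposition says that such a relation determines a cycle of middle dimension. It is proved in Section \ref{sect:prop}.

\begin{prop}\label{prop:key}
Let $Y$ be a smooth projective variety of dimension $2N$ with $\h(Y)\in\langle A\rangle$. Let $\gamma\in\CH^2(\ft\otimes\h(Y))$ be such that $\gamma_*\sigma_A$ is a symplectic form. If $z\in\CH^N(Y)$ is numerically trivial and $\gamma\cdot\pr_Y^*z=0$, then $z=0$.
\end{prop}

\begin{cor}\label{cor:Lag}
Let $Y$ be a Kummer product of dimension $2N$, and let $W\subset Y$ be a subvariety of dimension $N$ on which $c_m$ vanishes. Then $[W]$ is distinguished.
\end{cor}

\begin{proof}
Lemmas \ref{lemma:gamma} and \ref{lemma:BS} give $\gamma_m\cdot\pr_Y^*[W]=0$. Let $w$ be the distinguished cycle numerically equivalent to $[W]$. Then $\gamma_m\cdot\pr_Y^*w$ is distinguished and numerically trivial, so it is zero. Proposition \ref{prop:key} applies to $z=[W]-w$.
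\end{proof}

We now prove Theorem \ref{thm:main}. Let $\dim Y=2N$, and fix a very ample distinguished divisor $h$ on $Y$.

$(i)$ Let $Z$ be $m$-coisotropic of codimension $i$. The set
$$R=\{(y,y')\in Z\times Y\mid c_m(y)=c_m(y')\}$$
is the vanishing locus of a family of $0$-cycles. It is therefore a countable union of closed subsets $R_\nu$ \cite[Chapter 10]{VoBook}. Let $Z_\nu\subset Z$ be the closed subset over which the fibres of $R_\nu\to Z$ have dimension at least $i$. An irreducible complex variety is not a countable union of proper closed subsets. Applied in the level sets, this shows that a very general point of $Z$ lies in some $Z_\nu$. Applied to $Z$, it then shows that $Z=Z_\nu$ for one $\nu$.

Choose a component of $R_\nu$ which dominates $Z$ with fibres of dimension at least $i$, and cut it by general divisors in $\pr_2^*|h|$. We obtain a subvariety $W\subset R$ which dominates $Z$ with general fibre of dimension exactly $i$. Thus $\dim W=2N=\frac12\dim(Y\times Y)$, and $c_{(m,-m)}$ vanishes on $W$. By Corollary \ref{cor:Lag}, $[W]$ is distinguished on $Y\times Y$. Finally,
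$$\pr_{1*}\big([W]\cdot\pr_2^*h^i\big)=d\,[Z],$$
where $d>0$ is the degree of a general fibre of $W\to Z$. So $[Z]$ is distinguished.

$(ii)$ Let $c_m$ be equal to $c_0$ on a subvariety $Z$ of dimension $N$. By Lemma \ref{lemma:BS},
$$\gamma_m\cdot\pr_Y^*[Z]=c_0\times[Z].$$
The left side is distinguished by $(i)$, and the right side is numerically trivial. Both sides are therefore zero. Multiplying by $h^N$ and pushing forward to $A$ gives $c_0=0$. This proves Theorem \ref{thm:main}, granted Proposition \ref{prop:key}.

\begin{proof}[Proof of Corollary \ref{cor:quantum}]
Two points on the image of a stable map of genus zero are rationally equivalent. The same is true of two points in a fibre of $K_n\to\overline K$. Indeed $\overline K$ has canonical singularities, so the fibres are rationally chain connected \cite{HM}. Each cycle in the statement is thus a combination of $2n$-dimensional subvarieties on which $c_{(1,-1)}$ vanishes, and it is distinguished by Corollary \ref{cor:Lag}.

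Compositions of distinguished morphisms are distinguished. Two distinguished morphisms which agree in cohomology are equal. This gives the remaining assertions, including the commutation with the projectors $\pi_j$.
\end{proof}

Proposition \ref{prop:key} does not use Theorem \ref{thm:star}. It therefore gives a result for other hyperk\"ahler varieties, such as O'Grady's sixfolds constructed from $A$, whose motives lie in $\langle A\rangle$ by \cite{Fl}.

\begin{cor}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$ with $\h(X)\in\langle A\rangle$. Suppose that the transcendental parts of $H^2(X,\Q)$ and $H^2(A,\Q)$ are isomorphic Hodge structures. Then the cycle class map is injective on the span of the $2n$-dimensional subvarieties of $X\times X$ which consist of pairs of rationally equivalent points.
\end{cor}

\begin{proof}
Hodge classes on objects of $\langle A\rangle$ are algebraic. So the isomorphism is induced by some $\gamma\in\CH^2(\ft\otimes\h(X))$. Apply Lemma \ref{lemma:BS} and Proposition \ref{prop:key} to $Y=X\times X$ and to the difference of the two pull-backs of $\gamma$.
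\end{proof}

\section{The proof of Proposition \ref{prop:key}}\label{sect:prop}

Choose any marking of $M=\h(Y)$. Multiplication by $\gamma$ is a morphism
$$e\colon M\to M'=\ft\otimes M\otimes\LL^{-2},$$
and our hypothesis is that $e\circ z=0$. Let $e_0$ be the distinguished morphism numerically equivalent to $e$. Since $\cM_{sd}$ is semisimple, we can write
$$M=K\oplus Q,\qquad K=\ker e_0,$$
and choose $r\colon M'\to Q$ with $r\circ e_0|_Q=\id_Q$. The endomorphism $r\circ e|_Q$ is numerically equivalent to the identity, so it is invertible.

We claim that $H^*(K)$ has coniveau at least $N$. Put $\sigma=\gamma_*\sigma_A$, and let $x\in H^{p,q}(K)\subset H^q(Y,\Omega^p_Y)$. Then $\gamma\cup\pr_Y^*x=0$. Multiplying by $\sigma_A$ and integrating over $A$, we get $\sigma\cup x=0$. If $p<N$, the nondegeneracy of $\sigma$ implies that
$$\sigma^{N-p}\wedge\colon\Omega_Y^p\to\Omega_Y^{2N-p}$$
is an isomorphism of vector bundles. It induces an isomorphism on $H^q$, and so $x=0$. This proves the claim.

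Write $z=z_K+z_Q$ according to the decomposition of $M$. The component $z_K\in\CH^N(K)$ is numerically trivial, so it vanishes by Corollary \ref{cor:GHC}. Therefore
$$0=r\circ e\circ z=(r\circ e|_Q)\circ z_Q,$$
and $z_Q=0$. This completes the proofs of Proposition \ref{prop:key} and Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:GW}}\label{sect:GW}

Fix $\beta$. Call $\alpha\in R^*(\Mb_{g,k})$ \emph{good} if $I_{g,k}(\alpha)\in\DCH(A^k)$. The good classes form a vector subspace, and we must show that it is the whole tautological ring. Theorem \ref{thm:main} will show that double ramification cycles are good. We then reach all other classes through powers of the theta divisor. This use of theta powers is in the spirit of \cite{CGJZ}.

Recall that $R^*(\Mb_{g,k})$ is spanned by the \emph{decorated strata} $\xi_{\Gamma*}\big(\prod_v\alpha_v\big)$. Here $\Gamma$ is a stable graph, $\xi_\Gamma$ is its gluing map, and $\alpha_v$ is a monomial in $\psi$ and $\kappa$ classes at the vertex $v$ \cite[Appendix]{GP}. Let $\pi\colon\Mb_{g,k+1}\to\Mb_{g,k}$ forget the last point.

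\begin{lemma}\label{lemma:formal}\leavevmode
\begin{itemize}
\item[$(i)$] If $\alpha\in R^*(\Mb_{g,k+1})$ is good, so is $\pi_*\alpha$.
\item[$(ii)$] If $\pi^*\alpha$ is good, so is $\alpha$.
\item[$(iii)$] A decorated stratum is good if all its decorations $\alpha_v$ are good.
\item[$(iv)$] In genus zero every class is good.
\end{itemize}
\end{lemma}

\begin{proof}
There are no rational curves on $A$. This gives $(iv)$, since the moduli space is then empty. It also shows that the domain of a stable map is already a stable pointed curve. So $\Mb_{g,k+1}(A,\beta)$ is the base change of $\Mb_{g,k}(A,\beta)$ along $\pi$, and its reduced class is the flat pull-back. Let $p\colon A^{k+1}\to A^k$ omit the last factor, and let $L$ be a symmetric ample divisor on $A$. Then
$$I_{g,k}(\pi_*\alpha)=p_*I_{g,k+1}(\alpha),\qquad
(L\cdot\beta)\,I_{g,k}(\alpha)=p_*\big(I_{g,k+1}(\pi^*\alpha)\cdot\pr_{k+1}^*L\big).$$
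These formulas give $(i)$ and $(ii)$.

For $(iii)$ we use the splitting property of the reduced class; see \cite[\S7.3]{MPT} and \cite{BOPY}. The restriction of the reduced class to the stratum $\Gamma$ is a sum over the vertices $v$. In the term indexed by $v$, that vertex carries all of $\beta$ and the reduced class, and the other vertices carry the virtual class of constant maps. Distributions of $\beta$ over several vertices contribute zero, since the symplectic form gives one trivial quotient of the obstruction sheaf for each such vertex, and only one is removed.

As $T_A$ is trivial, a constant vertex contributes a rational multiple of a small diagonal. So the term indexed by $v$ is obtained from $I_{g_v,k_v}(\alpha_v)$ by taking exterior products with such multiples, intersecting with one diagonal for each edge, and projecting to $A^k$. By Theorem \ref{thm:OS} these operations preserve distinguished cycles.
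\end{proof}

We argue by induction on the genus. Let $g\geq1$, and assume that all tautological classes of smaller genus are good. Let $\partial\subset R^*(\Mb_{g,k})$ be the span of the decorated strata with no vertex of genus $g$. This is an ideal. By Lemma \ref{lemma:formal}$(iii)$ its elements are good.

For $S\subset\{1,\ldots,k\}$ with $|S|\geq2$, let $\delta_S$ be the divisor of curves with a rational tail carrying exactly the markings in $S$. For $i\neq j$ put
$$\Delta_{ij}=\sum_{S\ni i,j}\delta_S,\qquad\Delta_{ii}=\sum_{S\ni i}\delta_S-\psi_i.$$
For $\mu\in\Q^k$ with $\sum_i\mu_i=0$, put
\begin{equation}\label{eqn:theta}
\theta(\mu)=-\frac12\sum_{i,j}\mu_i\mu_j\Delta_{ij}
=\frac12\sum_i\mu_i^2\psi_i-\frac12\sum_S\Big(\sum_{i\in S}\mu_i\Big)^2\delta_S.
\end{equation}
Up to boundary divisors lying in $\partial$, this is Hain's theta divisor \cite{Hai}. For integral $\mu$, let $\DR_g(\mu)\in R^g(\Mb_{g,k})$ be the double ramification cycle. It is the push-forward of the virtual class of rubber maps to $\mathbf P^1$ with contact orders $\mu$.

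\begin{thm}[Janda--Pandharipande--Pixton--Zvonkine \cite{JPPZ}, Clader--Janda \cite{CJ}]\label{thm:DR}
For $\mu\in\Z^k$ with sum zero,
$$\DR_g(\mu)-\frac{\theta(\mu)^g}{g!}\in\partial,\qquad\text{and}\qquad\theta(\mu)^j\in\partial\quad\text{for all }j>g.$$
\end{thm}

Indeed, these papers show that Pixton's sum over stable graphs equals $\DR_g(\mu)$ in degree $g$ and vanishes in higher degrees. The trees in that sum give the expansion of the exponential of Hain's divisor. The other graphs have no vertex of genus $g$.

\begin{lemma}\label{lemma:DR}
If $\mu\in\Z^k$ has sum zero and no zero entry, then $\DR_g(\mu)$ is good.
\end{lemma}

\begin{proof}
The class $\DR_g(\mu)$ is supported on the closed image $V\subset\Mb_{g,k}$ of the space of rubber maps. Since $\Mb_{g,k}$ is smooth, refined intersection represents $I_{g,k}(\DR_g(\mu))$ by a cycle of dimension $k$ supported on $\ev(\rho^{-1}V)$. By Corollary \ref{cor:Lag}, it suffices to show that $c_\mu$ vanishes on this set.

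Let $f\colon(C,x_1,\ldots,x_k)\to A$ be a point of $\rho^{-1}V$. The curve $C$ is the stabilization of a curve $C'$ with a predeformable map to a chain of lines $P_1\cup\cdots\cup P_s$. Write $p_{l-1}$ and $p_l$ for the two ends of $P_l$. Let $C_l$ be the normalization of the union of the components of $C'$ which dominate $P_l$.

The pull-backs of $p_{l-1}$ and $p_l$ to $C_l$ are linearly equivalent. By predeformability, the pull-backs of $p_l$ to $C_l$ and to $C_{l+1}$ define the same $0$-cycle on $C'$. The pull-backs of $p_0$ and $p_s$ are the positive and negative parts of $\sum_i\mu_ix_i$. Pushing forward to $A$, we find
$$\sum_i\mu_i[f(x_i)]=0\quad\text{in }\CH^2(A).$$
Applying $\pi_\ft$ gives $c_\mu(f(x_1),\ldots,f(x_k))=0$.
\end{proof}

\begin{lemma}\label{lemma:theta}
For all $k\geq2$, all $j\geq0$ and all $\mu\in\Q^k$ with sum zero, $\theta(\mu)^j$ is good.
\end{lemma}

\begin{proof}
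The class $\theta(\mu)^j$ is polynomial in $\mu$. The integral vectors with no zero entry are Zariski dense in the hyperplane $\sum_i\mu_i=0$. So the case $j\geq g$ follows from Theorem \ref{thm:DR} and Lemma \ref{lemma:DR}. For $j<g$ we use descending induction on $j$, for all $k$ at once.

Write $x=k+1$. For $i,l\leq k$ we have $\pi^*\Delta_{il}=\Delta_{il}$, and
\begin{equation}\label{eqn:push}
\pi_*\Delta_{ix}=1,\qquad\pi_*\Delta_{xx}=2-2g,\qquad\pi_*(\Delta_{ix}\Delta_{lx})\equiv\Delta_{il}\pmod\partial.
\end{equation}
The first two formulas are degrees on a general fibre. The third is an identity of divisor classes modulo $\partial$, so it can be checked over the open locus of curves with rational tails. There the components of genus $g$ form a smooth family $\mathcal C$, with sections $s_i$ obtained by contracting the tails. We have $\Delta_{il}=s_i^*[s_l]$, also for $i=l$. The universal curve maps birationally onto $\mathcal C$, and $\Delta_{ix}$ is the pull-back of $[s_i]$. The formula follows from the projection formula.

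For $a\in\Q$ put $\mu(a)=(\mu_1-a,\mu_2,\ldots,\mu_k,a)$. By \eqref{eqn:theta},
$$\theta(\mu(a))=\pi^*\theta(\mu)+a\,\ell+a^2\vartheta,$$
where
$$\ell=-\sum_{i\leq k}\mu_i(\Delta_{ix}-\Delta_{i1}),\qquad
\vartheta=-\tfrac12(\Delta_{xx}-2\Delta_{1x}+\Delta_{11}).$$
Using \eqref{eqn:push} and $\sum_i\mu_i=0$, we get $\pi_*\vartheta=g$ and $\pi_*(\ell^2)\equiv-2\theta(\mu)$ modulo $\partial$. So the coefficient of $a^2$ in $\pi_*\big(\theta(\mu(a))^{j+1}\big)$ is congruent modulo $\partial$ to
$$\Big((j+1)g-2\tbinom{j+1}{2}\Big)\theta(\mu)^j=(j+1)(g-j)\,\theta(\mu)^j.$$
(This is the rational tails case of a push-forward formula of Pixton.) The coefficient is good, by the induction hypothesis and Lemma \ref{lemma:formal}$(i)$. As $g-j\neq0$, the class $\theta(\mu)^j$ is good.
\end{proof}

\begin{lemma}\label{lemma:psi}
Every monomial $\psi^b=\psi_1^{b_1}\cdots\psi_k^{b_k}$ on $\Mb_{g,k}$ is good.
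\end{lemma}

\begin{proof}
We use induction on the degree $j=|b|$, for all $k$ at once. Consider a product of $j$ classes $\psi_i$ or $\delta_S$ with at least one factor $\delta_S$. It is a combination of strata with rational tails, decorated by monomials in $\psi$ classes. The decoration at the vertex of genus $g$ has degree less than $j$. So the product is good by Lemma \ref{lemma:formal}$(iii)$ and $(iv)$. By \eqref{eqn:theta} and Lemma \ref{lemma:theta}, it follows that
\begin{equation}\label{eqn:psi}
\Big(\sum_i\mu_i^2\psi_i\Big)^j=\sum_{|b|=j}\frac{j!}{b_1!\cdots b_k!}\,\mu^{2b}\,\psi^b
\end{equation}
is good whenever $k\geq2$ and $\sum_i\mu_i=0$.

Suppose first that $k\geq2$ and $2^{k-1}>2j$. If a polynomial in $\mu_1^2,\ldots,\mu_k^2$ vanishes on the hyperplane $\sum_i\mu_i=0$, it vanishes on all the $2^{k-1}$ hyperplanes $\mu_1\pm\cdots\pm\mu_k=0$. If its degree is at most $2j$, it is therefore zero. So the functions $\mu^{2b}$ with $|b|=j$ are linearly independent on our hyperplane, and \eqref{eqn:psi} shows that each $\psi^b$ of degree $j$ is good.

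For smaller $k$ we descend one marking at a time. Since $\pi^*\psi_i=\psi_i-\delta_{\{i,k+1\}}$, the class $\pi^*\psi^b$ differs from $\psi^b$ on $\Mb_{g,k+1}$ by products of the kind considered at the start of the proof. So it is good once the result is known for $k+1$ markings. Lemma \ref{lemma:formal}$(ii)$ then gives the result for $k$ markings.
\end{proof}

Every monomial in $\psi$ and $\kappa$ classes on $\Mb_{g,k}$ is a linear combination of forgetful push-forwards of monomials in $\psi$ classes \cite{AC}. It is therefore good, by Lemma \ref{lemma:psi} and Lemma \ref{lemma:formal}$(i)$. By Lemma \ref{lemma:formal}$(iii)$ all decorated strata of genus $g$ are good, which completes the induction. Since $\DCH(A^k)$ is generated by the symmetric divisors, Theorem \ref{thm:GW} is proved.\qed

\end{document}
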